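```latex
\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Rat}{\mathcal R}
\newcommand{\Kcb}{K_{\mathrm{cb}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
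\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Spectral constants of circular domains and Carleson embeddings:
an answer to a question of Tsikalas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the closed unit disc with $n$ disjoint circular holes. Let
$K(X)$ be the least constant for which $X$ is a $K$-spectral set for
every Hilbert space operator having the $n+1$ discs that define $X$ as
spectral sets. Tsikalas asked whether $K(X)\ge n+1$ for every
configuration of holes, as is the case for an annulus. We prove that for
$n\ge2$ this inequality holds for no configuration. We then show that,
for small holes, the constant is governed by the Carleson embedding
constant $g$ of their centres. As the holes shrink, all limit points of
$K(X)$ and of its completely bounded analogue lie between $1+g$ and
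$g+\max\{1,\sqrt{g^2-1}\}$. Hence both constants tend to exactly $1+g$
when $g\le\sqrt2$, and they can be arbitrarily close to $2$ for any
number of holes, finite or infinite. Finally, for finitely many holes we
show that the formula $1+g$ fails whenever $g>2$.
\end{abstract}

%%=====================================================================
\section{Introduction and preliminaries}
%%=====================================================================

\subsection{Intersections of spectral discs}
Let $A$ be a bounded operator on a complex Hilbert space $\Hh$, and let
$X$ be a closed subset of the Riemann sphere containing $\sigma(A)$.
Write $\Rat(X)$ for the algebra of rational functions with poles off $X$,
and $\|\cdot\|_X$ for the supremum norm on $X$. The set $X$ is
\emph{$K$-spectral} for $A$ if
\begin{equation}\label{eq:Kspectral}
 \|f(A)\|\le K\|f\|_X\qquad(f\in\Rat(X)).
\end{equation}
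It is \emph{completely $K$-spectral} if the same holds for matrix-valued
$f$ of every size, and \emph{spectral} if $K=1$. By von Neumann's
inequality, $\{|z|\le1\}$ is spectral for $A$ exactly when $\|A\|\le1$,
and $\{|z-e|\ge r\}\cup\{\infty\}$ is spectral exactly when
$\|(A-eI)^{-1}\|\le1/r$.

Let $H_j=\{|z-e_j|<r_j\}$, $1\le j\le n$, be discs whose closures are
pairwise disjoint and lie in the open unit disc $\D$, and put
\begin{equation}\label{eq:X}
 X=\overline\D\setminus\bigcup_jH_j .
\end{equation}
We call $A$ \emph{admissible} for $X$ if
\begin{equation}\label{eq:admissible}
 \|A\|\le1\quad\text{and}\quad\|(A-e_jI)^{-1}\|\le1/r_j\ \text{ for all }j .
\end{equation}
The \emph{spectral constant} $K(X)$ is the least $K$ such that
\eqref{eq:Kspectral} holds for all admissible operators, and $\Kcb(X)$ is
the corresponding constant for matrix-valued functions.

The problem of finding $K(X)$ goes back to Shields \cite{Shields} in the
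case of an annulus. For any $N$ discs of the Riemann sphere, Badea,
Beckermann and Crouzeix \cite{BBC} obtained the complete bound
$N+N(N-1)/\sqrt3$. For the annulus, Crouzeix and Greenbaum \cite{CG19}
proved $K(X)\le1+\sqrt2$, Tsikalas \cite{Ts22} proved $K(X)\ge2$, and
Pascoe \cite{Pascoe} showed that $K(X)\to2$ as the hole shrinks to a
point. The lemma with which Lorist and Schwenninger \cite{LS} proved
Crouzeix's conjecture gives $K(X)=2$ for every annulus. Complete bounds
for related sets, among them lenses and crescents, are due to Putinar and
Tsikalas \cite{PT}.

\subsection{The question of Tsikalas}
Crouzeix and Greenbaum \cite{CG26} applied the argument of \cite{LS} to
non-convex sets. A positive boundary representation of total mass $\rho$
then leads to the bound $\max\{\rho,1+\sqrt{\rho/2}\}$. For the set
\eqref{eq:X} each boundary circle contributes mass one, so that
\begin{equation}\label{eq:known}
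 K(X)\le n+1 .
\end{equation}
For $n=1$ this is an equality, whatever the size and position of the
hole. Tsikalas \cite[Question~2.5]{Ts26} asked whether
\begin{equation}\label{eq:question}
 K(X)\ge n+1
\end{equation}
for every configuration of non-overlapping interior discs. By
\eqref{eq:known}, an affirmative answer would mean that the spectral
constant of a circular domain is its number of boundary circles.

\subsection{Our contribution}
We prove that \eqref{eq:question} fails for \emph{every} configuration
with at least two holes (Theorem~\ref{thm:strict}):
\[
 K(X)<n+1\qquad(n\ge2).
\]
We then identify the quantity that replaces the number of holes when the
holes are small. Suppose that they shrink to distinct points $c_j\in\D$.
Let $g$ be the \emph{Carleson constant} of these points, that is, the
least constant such that
\begin{equation}\label{eq:carleson}
 \sum_j(1-|c_j|^2)|x(c_j)|^2\le g\,\|x\|_{H^2}^2\qquad(x\in H^2).
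\end{equation}
Equivalently, $g$ is the norm of the Gram matrix
\[
 G=\biggl[\frac{\sqrt{(1-|c_j|^2)(1-|c_k|^2)}}{1-c_j\overline{c_k}}\biggr]_{j,k}.
\]
Theorem~\ref{thm:limit} states that
\begin{equation}\label{eq:main}
 1+g\le\liminf K(X)\le\limsup\Kcb(X)\le
 \kappa(g):=g+\max\bigl\{1,\sqrt{g^2-1}\bigr\}.
\end{equation}
The two ends agree when $g\le\sqrt2$, and both constants then converge to
$1+g$. For one hole $g=1$, and we recover Pascoe's limit. The estimates
also hold for infinitely many holes. In particular, the constants stay
bounded as the holes shrink if and only if the centres satisfy the
Carleson condition $g<\infty$, and there are infinitely connected sets
with $\Kcb(X)$ arbitrarily close to $2$. We do not determine the limit for
$g>\sqrt2$, but we show that some restriction on $g$ is necessary for the
formula $1+g$.

\subsection{Organisation of the paper}
This section ends with the notation and two lemmas.
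Section~\ref{sec:strict} answers the question of Tsikalas, and is
independent of the later sections. The upper and lower estimates in
\eqref{eq:main} are proved in Sections~\ref{sec:upper} and
\ref{sec:lower}. Section~\ref{sec:limit} combines them, gives explicit
examples, and treats the case $g>2$.

\subsection{Notation and classical facts}
The unit circle is denoted by $\T$, and $\|\cdot\|_\infty$ is the supremum
norm on $\D$. For $c\in\D$ let $b_c(z)=(z-c)/(1-\overline cz)$. Every hole
has a unique description
\[
 H_j=\{z\in\D:|b_j(z)|<\eps_j\},\qquad b_j=b_{c_j},\quad0<\eps_j<1,
\]
and we call $c_j$ its \emph{centre}. We write $\Gamma_j=\partial H_j$,
$\Gamma_0=\T$, and $H_0=\{|z|>1\}\cup\{\infty\}$. The function
$\eps_j/b_j$ maps the complement of $H_j$ in the sphere onto
$\overline\D$. Thus $A$ is admissible exactly when $A$ and all the
operators
\[
 T_j=\eps_j\,b_j(A)^{-1}
\]
are well-defined contractions, and then $\sigma(A)\subset X$.

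Except in Section~\ref{sec:strict}, the holes are indexed by
$J=\{1,\dots,n\}$ or by $J=\N$; the definitions of $X$, $K(X)$, $\Kcb(X)$
and $g\in[1,\infty]$ are the same in both cases. We assume that the
numbers $\delta_j$ below are positive, and we measure the size of the
holes by $\tau$:
\begin{equation}\label{eq:tau}
 \delta_j=\min\Bigl\{1,\inf_{k\ne j}|c_j-c_k|\Bigr\},\qquad
 \tau=\sum_{j\in J}\frac{\sqrt{\eps_j}}{\delta_j}.
\end{equation}
Note that $\sum_j\sqrt{\eps_j}\le\tau$ and
$\sum_j\eps_j/\delta_j\le\tau^2$. In limits as $\tau\to0$ the centres are
kept fixed. For finite $J$ such a limit just means that every $\eps_j$
tends to zero.

We use von Neumann's inequality for matrix-valued functions, which follows
from Sz.-Nagy's unitary dilation theorem \cite{Paulsen}. We also use two
interpolation results.

The first is Pick's theorem \cite[Chapter~I]{Garnett}. If a problem with
finitely many distinct nodes in $\D$ has a solution in the closed unit
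ball of $H^\infty$, then it has a solution that is a finite Blaschke
product, possibly constant.

The second is Sarason's theorem \cite{Sarason}. If $\Theta$ is a
non-constant inner function and $S_\Theta$ is the compression of the shift
to $H^2\ominus\Theta H^2$, then
\begin{equation}\label{eq:sarason}
 \|h(S_\Theta)\|=\dist(h,\Theta H^\infty)
 =\dist_{L^\infty(\T)}(h\overline\Theta,H^\infty)\qquad(h\in H^\infty).
\end{equation}

\subsection{Two lemmas}
Each operator $I-b_j(A)^*b_j(A)$ may have norm one. The first lemma shows
that their sum is nevertheless controlled by the Carleson constant. It
rests on the classical defect identity for one Blaschke factor, for which
see \cite[proof of Theorem~2.1]{Badea}, where such defects are summed as
positive operators along a Blaschke product.

\begin{lemma}[Sum of the defects]\label{lem:defects}
If $A$ is a contraction and $g<\infty$, then
\[
 \sum_j\bigl(I-b_j(A)^*b_j(A)\bigr)\le gI,\qquad
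 \sum_j\bigl(I-b_j(A)b_j(A)^*\bigr)\le gI .
\]
\end{lemma}

\begin{proof}
Expanding the products gives
\[
 (I-\overline cA)^*(I-\overline cA)-(A-cI)^*(A-cI)=(1-|c|^2)(I-A^*A).
\]
For $x\in\Hh$ put $\widehat x(z)=(I-A^*A)^{1/2}(I-zA)^{-1}x$. The identity
says that
\[
 \|x\|^2-\|b_j(A)x\|^2=(1-|c_j|^2)\|\widehat x(\overline{c_j})\|^2 ,
\]
while
$\|\widehat x\|_{H^2}^2=\sum_{p\ge0}(\|A^px\|^2-\|A^{p+1}x\|^2)\le\|x\|^2$.
Inequality \eqref{eq:carleson} holds with the same constant for the points
$\overline{c_j}$, and it extends coordinatewise to vector-valued
functions. This proves the first estimate. The second is the first one for
$A^*$ and the points $\overline{c_j}$.
\end{proof}

\begin{lemma}[Splitting at small holes]\label{lem:split}
Suppose that $\tau\le1/4$. Then the closed holes are pairwise disjoint,
and
\begin{equation}\label{eq:tails}
 \sum_{j\in J,\ j\ne k}\frac{\eps_j}{|b_j(z)|}\le4\tau^2
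 \qquad(z\in\Gamma_k,\ k\in J\cup\{0\}).
\end{equation}
Let $f$ be a matrix-valued rational function with poles in
$H_0\cup\dots\cup H_n$ and with $\|f\|_X\le(1+20\tau^2)^{-1}$. Then
\begin{equation}\label{eq:split}
 f=f_0+\sum_{j=1}^nh_j(\eps_j/b_j),
\end{equation}
where $f_0$ and the $h_j$ are rational without poles in $\overline\D$, and
\[
 h_j(0)=0,\qquad\|f_0\|_\infty\le1,\qquad\|f_0(c_j)+h_j\|_\infty\le1 .
\]
\end{lemma}

\begin{proof}
On $\overline\D$ we have $|z-c_j|\le2|b_j(z)|$. If $j\ne k$ belong to $J$
and $z\in\overline{H_k}$, then $|z-c_k|\le2\eps_k\le|c_j-c_k|/8$, so
$|b_j(z)|\ge\delta_j/4>\eps_j$. The bound $|b_j|\ge\delta_j/4$ also holds
on $\T$. This gives the disjointness and \eqref{eq:tails}.

Define $h_j(\eps_j/b_j)$ as the sum of the principal parts of $f$ in
$H_j$, adjusted by a constant so that $h_j(0)=0$, and define $f_0$ by
\eqref{eq:split}. By homogeneity it is enough to assume $\|f\|_X\le1$ and
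to prove the last two bounds with $1+20\tau^2$ in place of $1$.

Let $M=\max_j\|h_j\|_\infty$. Schwarz's lemma and \eqref{eq:tails} on $\T$
give $\|f_0\|_\infty\le1+4M\tau^2$. On the other circles they then give
$M\le2+8M\tau^2$. Hence $M\le4$ and $\|f_0\|_\infty\le1+16\tau^2\le2$. By
Schwarz's lemma again, $\|f_0(z)-f_0(c_k)\|\le4\eps_k\le4\tau^2$ on
$\Gamma_k$. Evaluating \eqref{eq:split} on $\Gamma_k$ now yields
$\|f_0(c_k)+h_k\|_\infty\le1+20\tau^2$.
\end{proof}

%%=====================================================================
\section{Strict inequality for two or more holes}
\label{sec:strict}
%%=====================================================================

In this section $X$ has $n$ holes of arbitrary size, $N=n+1$, and $A$ is
admissible. Apply Sz.-Nagy's theorem to $A$ and to each $T_k$, and return
to the variable $z$. For $0\le k\le n$ this gives an isometry $V_k$ and a
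normal operator $M_k$ with spectrum in $\Gamma_k$ such that the unital
positive map
\[
 \Phi_k(\phi)=V_k^*\phi(M_k)V_k\qquad(\phi\in C(\Gamma_k))
\]
satisfies
\begin{equation}\label{eq:dilation}
 \Phi_k(\phi)=\phi(A)\quad\text{if $\phi$ is rational with all its poles in }H_k .
\end{equation}
For $f\in\Rat(X)$ and $k\ge1$, let $f_{[k]}$ be the sum of the principal
parts of $f$ in $H_k$, and let $f_{[0]}=f-\sum_{k\ge1}f_{[k]}$. Put
\begin{equation}\label{eq:R}
 R_k(f)=\Phi_k(f)-f_{[k]}(A),\qquad
 R(f)=\sum_{k=0}^nR_k(f)=\sum_{k=0}^n\Phi_k(f)-f(A).
\end{equation}
A \emph{contour} will mean a set $L=L_1\cup\dots\cup L_n$, where $L_k$ is
a circle concentric with $\Gamma_k$ and of larger radius, and the closed
discs bounded by the $L_k$ are pairwise disjoint and lie in $\D$. A
contour lies in the interior of $X$.

\begin{lemma}[The remainder]\label{lem:remainder}
For $f\in\Rat(X)$, the operator $R(f)$ commutes with $h(A)^*$ for all
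$h\in\Rat(X)$. For every contour $L$ there is a constant $C_L>0$,
independent of $A$ and $f$, such that
\begin{equation}\label{eq:compact}
 \sum_{k=0}^n\|R_k(f)\|\le C_L\|f\|_L .
\end{equation}
In particular, $K(X)\le N+C_L<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:dilation}, $R_k(f)=\Phi_k(f-f_{[k]})$. The function
$f-f_{[k]}$ has no pole in $\overline{H_k}$. By reflection in $\Gamma_k$,
its complex conjugate agrees on $\Gamma_k$ with a rational function $\phi$
whose poles lie in $H_k$. Thus $R_k(f)=\phi(A)^*$, which proves the first
assertion.

For $k\ge1$ the integral
\[
 \frac1{2\pi i}\int_{L_k}\frac{f(\zeta)}{\zeta-z}\,d\zeta
\]
equals $(f-f_{[k]})(z)$ when $z\in\Gamma_k$, and $-f_{[k]}(z)$ when
$z\in\T$. Hence, for $0\le k\le n$, the norm $\|f-f_{[k]}\|_{\Gamma_k}$ is
at most a constant times $\|f\|_L$. This gives \eqref{eq:compact}, and the
last assertion follows from \eqref{eq:R}.
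\end{proof}

\begin{theorem}[Strict inequality]\label{thm:strict}
If $n\ge2$, then $K(X)<n+1$.
\end{theorem}

\begin{proof}
Write $K=K(X)$ and suppose that $K\ge N\ge3$. Choose a sequence of triples
$(A,f,x)$, with $A$ admissible, $f\in\Rat(X)$, $\|f\|_X\le1$ and
$\|x\|=1$, such that $\|f(A)x\|\to K$. We suppress the index, and $o(1)$
refers to this sequence. Put $T=f(A)$ and $y=Tx/\|Tx\|$. Since
$\|T\|\le K$,
\begin{equation}\label{eq:singular}
 Tx=Ky+o(1),\qquad T^*y=Kx+o(1).
\end{equation}
Let $V$ be the column $(V_k)_{k=0}^n$ and let $M=\bigoplus_kM_k$, so that
$V^*V=NI$. Put $d=f(M)Vx-Vy$.

\emph{Step 1: $d\to0$ and $Ty\to0$.} We use the recursion of Lorist and
Schwenninger \cite{LS} (see also \cite{CG26}), keeping its positive terms.
For $p\ge1$ let
\[
 t_p=\|T^py\|,\qquad m_p=\re\ip{R(f^p)y}{T^py}.
\]
The operators $T^p=f^p(A)$ and $R(f^p)$ are uniformly bounded, so the
error terms below are uniform in $p$. Since $R(f^{p+1})$ commutes with
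$T^*$, \eqref{eq:singular} gives
\begin{equation}\label{eq:shift}
 \re\ip{R(f^{p+1})x}{T^py}=m_{p+1}/K+o(1)\qquad(p\ge0).
\end{equation}
As $f(M)$ is a contraction and $V^*f(M)V=T+R(f)$, the case $p=0$ and the
assumption $K\ge N$ yield
\begin{equation}\label{eq:d}
 \|d\|^2\le2N-2\re\ip{(T+R(f))x}{y}\le-2m_1/K+o(1).
\end{equation}
Next, by \eqref{eq:R} and \eqref{eq:singular},
\[
 V^*f(M)^pd=(K-1)T^py+R(f^{p+1})x-R(f^p)y+o(1).
\]
Taking the inner product with $T^py$ and using \eqref{eq:shift}, we obtain
\[
 m_p-m_{p+1}/K\ge(K-1)t_p^2-\sqrt N\,\|d\|\,t_p-o(1).
\]
Multiply by $K^{-p}$ and sum over $p\ge1$. The left-hand side telescopes
to $m_1/K$. Since $\sum_{p\ge1}K^{-p}=1/(K-1)$, comparison with
\eqref{eq:d} gives
\[
 \sum_{p\ge1}K^{-p}\Bigl((K-1)\|d\|^2-2\sqrt N\,\|d\|\,t_p+2(K-1)t_p^2\Bigr)
 \le o(1).
\]
The quadratic form in parentheses is positive definite, because
$2(K-1)^2\ge2(N-1)^2>N$. The term $p=1$ therefore shows that $\|d\|\to0$
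and $t_1\to0$.

For $h\in\Rat(X)$, applying $V_k^*h(M_k)$ to the $k$-th component of $d$
gives
\begin{equation}\label{eq:each}
 \|\Phi_k(hf)x-\Phi_k(h)y\|\le\|h\|_X\|d\|\qquad(0\le k\le n).
\end{equation}

\emph{Step 2: the functions $f$ tend to zero inside $X$.} By Montel's
theorem we may pass to a subsequence along which $f\to f_\infty$ locally
uniformly on the interior of $X$, which is connected. Sum the vectors in
\eqref{eq:each} over $k$, and use \eqref{eq:R} and \eqref{eq:singular}:
\[
 (K-1)h(A)y=R(h)y-R(hf)x+o(1)\|h\|_X ,
\]
uniformly in $h$. As $K-1\ge2$, Lemma~\ref{lem:remainder} gives, for every
contour $L$,
\begin{equation}\label{eq:local}
 \|h(A)y\|\le C_L\|h\|_L+o(1)\|h\|_X\qquad(h\in\Rat(X)).
\end{equation}
Suppose that $f_\infty\not\equiv0$, and choose a contour $L$ that avoids
its zeros. Each of the $n+1$ components of the complement of $L$ in the
sphere contains one of $H_0,\dots,H_n$. Runge's theorem, applied to
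$1/f_\infty$, thus provides a fixed $q\in\Rat(X)$ with
$\|1-qf_\infty\|_L\le1/(2C_L)$. By \eqref{eq:local} with $h=1-qf$, and by
Step~1,
\[
 1=\|y\|\le\|(1-qf)(A)y\|+K\|q\|_X\|Ty\|\le\tfrac12+o(1).
\]
This is impossible, so $f_\infty\equiv0$.

\emph{Step 3: comparison of two holes.} Fix a contour $L$ and
$k\in\{1,2\}$. By Step~2 and \eqref{eq:compact}, both $R_k(f)$ and
$R_k(zf)$ tend to zero in norm. Moreover,
\[
 zf_{[k]}-(zf)_{[k]}=\frac1{2\pi i}\int_{L_k}f(\zeta)\,d\zeta=o(1).
\]
Hence $\Phi_k(zf)=A\Phi_k(f)+o(1)$. Together with \eqref{eq:each} for
$h=1$ and $h=z$, this gives
\begin{equation}\label{eq:reflection}
 \Phi_k(z)y=Ay+o(1)\qquad(k=1,2).
\end{equation}
The function $s_k(z)=\overline{e_k}+r_k^2/(z-e_k)$ equals $\overline z$ on
$\Gamma_k$, so $\Phi_k(z)=s_k(A)^*$ by \eqref{eq:dilation}. Subtracting
the two relations \eqref{eq:reflection}, we find that
$(s_1-s_2)(A)^*y\to0$.

For $z\in X$ the point $\overline{s_k(z)}$ is the reflection of $z$ in
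$\Gamma_k$, and so lies in $\overline{H_k}$. Therefore
$|s_1-s_2|\ge\dist(H_1,H_2)>0$ on $X$, and $(s_1-s_2)(A)$ has an inverse
of norm at most $K/\dist(H_1,H_2)$. It follows that $y\to0$, which
contradicts $\|y\|=1$.
\end{proof}

\begin{remark}[Scope of the argument]
Step~3 needs two holes, in agreement with the equality $K(X)=2$ for an
annulus. The proof gives no explicit lower bound for $n+1-K(X)$. It also
concerns scalar functions only, since \eqref{eq:shift} uses commutativity.
The estimates of the next section hold for matrix-valued functions.
\end{remark}

%%=====================================================================
\section{The upper bound for small holes}
\label{sec:upper}
%%=====================================================================

We prove a scalar inequality, lift it to self-adjoint operators, and apply
the result to the splitting \eqref{eq:split}. Throughout this section
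$\gamma>1$ is fixed and, with $\kappa(\cdot)$ as in \eqref{eq:main},
\[
 \kappa=\kappa(\gamma),\qquad\nu=\frac{\kappa-1}{\gamma}\in[1,2),\qquad
 m(d,e)=\kappa-\nu de-\frac{e^2}{\gamma^2}.
\]
For $d,e\in[-1,1]$ we have
$m(d,e)\ge(\kappa-1)(1-\gamma^{-1})+1-\gamma^{-2}>0$.

\begin{lemma}[A scalar inequality]\label{lem:scalar}
For $d,e\in[-1,1]$,
\begin{equation}\label{eq:scalar}
 1-de\le\nu+\frac{\nu\,(e/\gamma-d)^2}{m(d,e)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $p=-de$ and $z=e^2$. There is nothing to prove unless
$\nu-1<p\le1$, and then $0<z\le1$. After multiplication by $m(d,e)$,
inequality \eqref{eq:scalar} becomes $\Delta(p,z)\ge0$, where
\[
 \Delta(p,z)=\frac{(1+p)z}{\gamma^2}+\frac{\nu p^2}{z}+\frac{2\nu p}{\gamma}
 -(1+p-\nu)(\kappa+\nu p).
\]
The arithmetic--geometric mean inequality for the first two terms gives
$\Delta(p,z)\ge p\chi(p)$, with
\[
 \chi(p)=\frac2\gamma\Bigl(\sqrt{\nu(1+p)}+\nu\Bigr)
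 -\kappa-\nu p+\nu(\nu-1)+\frac{(\nu-1)\kappa}{p}.
\]

\emph{The case $\gamma\le\sqrt2$.} Here $\nu=1$ and $\kappa=1+\gamma$.
Since $2/\gamma\ge\sqrt2$,
\[
 \chi(p)=\sqrt{1+p}\,\Bigl(\frac2\gamma-\sqrt{1+p}\Bigr)
 +\Bigl(\frac2\gamma-\gamma\Bigr)\ge0 .
\]

\emph{The case $\gamma>\sqrt2$.} Here $\kappa^2-2\gamma\kappa+1=0$. The
function $\Delta(p,1)$ is affine in $p$, it is positive at $p=\nu-1$, and
\[
 \Delta(1,1)=\gamma^{-2}(\gamma+1)(\kappa^2-2\gamma\kappa+1)=0 .
\]
Hence $\Delta(p,1)\ge0$ on $[\nu-1,1]$. Let $p_0$ be the positive root of
$\nu\gamma^2p^2=1+p$; then $p_0<1$, because $\nu\gamma^2>2$. If
$p\ge p_0$, then $\Delta(p,\cdot)$ decreases on $(0,1]$, so
$\Delta(p,z)\ge\Delta(p,1)\ge0$. If $\nu-1<p<p_0$, we use
\[
 \chi'(p)=\frac{\sqrt\nu}{\gamma\sqrt{1+p}}-\nu-\frac{(\nu-1)\kappa}{p^2}<0 .
\]
The mean inequality is an equality at $(p_0,1)$, so
$\chi(p)\ge\chi(p_0)=\Delta(p_0,1)/p_0\ge0$.
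\end{proof}

\begin{proposition}[An operator inequality]\label{prop:operator}
Let $S$ be a self-adjoint contraction on a Hilbert space $\mathcal K$, and
let $D$ and $E$ be commuting self-adjoint contractions on a Hilbert space
$\mathcal E$. Let $W,Z:\mathcal K\to\mathcal E$ have norm at most
$\sqrt\gamma$, and suppose that, for some $0\le\eta\le\gamma$,
\begin{equation}\label{eq:relations}
 \|ZW^*-E\|\le\eta,\qquad\|ZS-DW\|\le\eta .
\end{equation}
Then
\[
 S+W^*(I-DE)W\le(\kappa+C\eta)I,
\]
where $C$ depends only on $\gamma$.
\end{proposition}

\begin{proof}
Let $\xi$ be a unit vector, and put
\[
 w=W\xi,\qquad t=Z\xi,\qquad s=\gamma^{-1}m(D,E)^{-1}(E/\gamma-D)w .
\]
The norms of these vectors, and the constants implied below, are bounded
in terms of $\gamma$. By \eqref{eq:relations}, $WZ^*=E+O(\eta)$ and
$ZSZ^*=DE+O(\eta)$. Write $\mu=\kappa-1=\nu\gamma$.

Test $I-S\ge0$ on the vector $\xi-\mu Z^*s$, and use $ZZ^*\le\gamma I$:
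\[
 \ip{(I-S)\xi}{\xi}\ge2\mu\re\ip{t-Dw}{s}
 -\mu^2\ip{(\gamma I-DE)s}{s}-O(\eta).
\]
Test $\mu I-\nu W^*W\ge0$ on the vector $\xi+Z^*s$:
\[
 \mu\ge\nu\|w+Es\|^2-2\mu\re\ip{t}{s}-\mu\gamma\|s\|^2-O(\eta).
\]
When the two inequalities are added, the terms containing $t$ cancel, and
\begin{align*}
 \ip{(\kappa I-S)\xi}{\xi}
 &\ge\nu\|w\|^2+2\mu\re\ip{(E/\gamma-D)w}{s}-\mu\gamma\ip{m(D,E)s}{s}-O(\eta)\\
 &=\nu\|w\|^2+\nu\ip{m(D,E)^{-1}(E/\gamma-D)^2w}{w}-O(\eta).
\end{align*}
By Lemma~\ref{lem:scalar} and the joint functional calculus of $D$ and
$E$, the last line is at least $\ip{(I-DE)w}{w}-O(\eta)$.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
For every $\gamma>1$ there is a constant $C_\gamma$, depending only on
$\gamma$, such that
\[
 \Kcb(X)\le\kappa(\gamma)+C_\gamma\tau
\]
whenever $\tau\le1/4$ and $g\le(1-\tau^2)\gamma$. The number of holes may
be finite or infinite.
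\end{theorem}

\begin{proof}
Let $A$ be admissible, and let $f$ be a square matrix of functions in
$\Rat(X)$ with $\|f\|_X\le(1+20\tau^2)^{-1}$. It suffices to show that
$\|f(A)\|\le\kappa+O(\tau)$. The poles of $f$ lie in
$H_0\cup\dots\cup H_n$ for some $n$, so Lemma~\ref{lem:split} applies. We
work on $\Hh'=\Hh\otimes\C^\ell$, where $\ell$ is the size of $f$, and
omit tensor products with identity operators. Put
\[
 a_j=f_0(c_j),\qquad F_0=f_0(A),\qquad F_j=a_j+h_j(T_j)\quad(1\le j\le n).
\]
These are contractions, and $f(A)=F_0+\sum_{j=1}^n(F_j-a_j)$.

\emph{Localisation.} Let $P_j$ and $Q_j$ be the spectral projections of
$b_j(A)^*b_j(A)$ and $b_j(A)b_j(A)^*$, respectively, for the interval
$[0,\eps_j]$. Since
\[
 T_jT_j^*=\eps_j^2\bigl(b_j(A)^*b_j(A)\bigr)^{-1},\qquad
 T_j^*T_j=\eps_j^2\bigl(b_j(A)b_j(A)^*\bigr)^{-1},
\]
each of the operators
\begin{equation}\label{eq:four}
 b_j(A)P_j,\qquad Q_jb_j(A),\qquad(I-P_j)T_j,\qquad T_j(I-Q_j)
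\end{equation}
has norm at most $\sqrt{\eps_j}$. Define $U,V:\Hh'\to(\Hh')^n$ by
$Ux=(Q_jx)_j$ and $Vx=(P_jx)_j$. We have
$(1-\tau^2)P_j\le I-b_j(A)^*b_j(A)$, and similarly for $Q_j$. Hence, by
Lemma~\ref{lem:defects},
\begin{equation}\label{eq:columns}
 \|U\|^2\le\gamma,\qquad\|V\|^2\le\gamma .
\end{equation}

Let $P$, $Q$, $a$ and $F$ be the direct sums over $1\le j\le n$ of the
$P_j$, $Q_j$, $a_j$ and $F_j$. The functions $h_j(\zeta)/\zeta$ and
$(f_0-a_j)/b_j$ are bounded by $2$ on $\D$. By \eqref{eq:four},
\[
 \|h_j(T_j)-P_jh_j(T_j)Q_j\|\le4\sqrt{\eps_j},
\]
and both $Q_j(F_0-a_j)$ and $(F_0-a_j)P_j$ have norm at most
$2\sqrt{\eps_j}$. Summing over $j$, we obtain
\begin{gather}
 \|f(A)-F_0-V^*(F-a)U\|\le4\tau,\label{eq:approx}\\
 \|UF_0-aU\|\le2\tau,\qquad\|VF_0^*-a^*V\|\le2\tau .\label{eq:intertwine}
\end{gather}

\emph{Distinct holes.} The operator matrix $UV^*-QP$ has zero diagonal,
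and its other entries are
\[
 Q_jP_k=\frac{Q_j(A-c_jI)P_k}{c_k-c_j}-\frac{Q_j(A-c_kI)P_k}{c_k-c_j}
 \qquad(j\ne k).
\]
Consider the matrix formed by the first terms. Its $j$-th row is
$Q_j(A-c_jI)V^*$ multiplied by a diagonal scalar matrix of norm at most
$1/\delta_j$. Since $A-c_jI=b_j(A)(I-\overline{c_j}A)$, this row has norm
at most $2\sqrt{\gamma\eps_j}/\delta_j$. The matrix formed by the second
terms is estimated in the same way by columns. Therefore
\begin{equation}\label{eq:offdiagonal}
 \|UV^*-QP\|\le4\sqrt\gamma\,\tau .
\end{equation}

\emph{Conclusion.} Write $a_j=\omega_j|a_j|$ with unitary matrices
$\omega_j$, and let $\omega=\bigoplus_j\omega_j$. The operators $\omega$
and $|a|$ act on the matrix factor, so they commute with $P$ and $Q$. For
$x,y\in\Hh'$ and $u,v\in(\Hh')^n$ put
\begin{gather*}
 S(x,y)=(F_0^*y,F_0x),\qquad W(x,y)=(Ux,\omega^*Vy),\qquad
 Z(x,y)=(\omega^*Uy,Vx),\\
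 D(u,v)=(|a|u,|a|v),\qquad E(u,v)=(QPv,PQu).
\end{gather*}
Then
\[
 ZW^*(u,v)=(\omega^*UV^*\omega v,\,VU^*u),\qquad
 ZS(x,y)=(\omega^*UF_0x,\,VF_0^*y).
\]
By \eqref{eq:columns}, \eqref{eq:intertwine} and \eqref{eq:offdiagonal},
Proposition~\ref{prop:operator} applies with $\eta=4\sqrt\gamma\,\tau$.

Let $\xi=(x,y)$. Since $QU=U$, $PV=V$ and $\|F\|\le1$,
\[
 2\re\ip{aUx}{Vy}=\ip{DEW\xi}{W\xi},\qquad
 2\re\ip{FUx}{Vy}\le\|W\xi\|^2 .
\]
Consequently
\begin{align*}
 2\re\ip{(F_0+V^*(F-a)U)x}{y}
 &\le\ip{(S+W^*(I-DE)W)\xi}{\xi}\\
 &\le(\kappa+C\eta)(\|x\|^2+\|y\|^2).
\end{align*}
Together with \eqref{eq:approx}, this gives
$\|f(A)\|\le\kappa+C\eta+4\tau$.
\end{proof}

\begin{remark}[The role of the operator inequality]
The triangle inequality in \eqref{eq:approx} gives the bound
$1+2\gamma+O(\tau)$, which is already independent of the number of holes.
Proposition~\ref{prop:operator} is what lowers it to the sharp value when
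$\gamma\le\sqrt2$.
\end{remark}

%%=====================================================================
\section{Lower bounds from compressed shifts}
\label{sec:lower}
%%=====================================================================

Fix $n$ with $\{1,\dots,n\}\subset J$, and put $B=b_1\cdots b_n$ and
$B_j=B/b_j$. A compressed shift with eigenvalues at the centres is not
admissible, but a small perturbation of it is.

\begin{lemma}[Perturbed compressed shifts]\label{lem:model}
Let $\Theta_1$ be a finite Blaschke product, put $\Theta_0=B\Theta_1$, and
suppose that $|\Theta_0(c_k)|$ is bounded away from zero for $k\in J$,
$k>n$. Let $f_0,\dots,f_n$ be finite Blaschke products with
$f_j(0)=f_0(c_j)$ for $1\le j\le n$, and put
\[
 h=f_0+\sum_{j=1}^n\bigl(f_j(\Theta_0/b_j)-f_j(0)\bigr).
\]
Then $\liminf_{\tau\to0}K(X)\ge\dist(h,\Theta_0H^\infty)$.
\end{lemma}

\begin{proof}
\emph{The operator.} Put
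\[
 \psi=(1+\tau)\sum_{j=1}^n\frac{\eps_jB_j}{B_j(c_j)},\qquad
 \widetilde\psi=(1+\tau)\sum_{j=1}^n\frac{\eps_jb_j}{\overline{B_j(c_j)}},
 \qquad\Theta=\frac{\Theta_0-\psi}{1-\Theta_1\widetilde\psi}.
\]
Both $\psi$ and $\widetilde\psi$ are $O(\tau^2)$ on $\overline\D$, and
$\Theta_1\widetilde\psi=\Theta_0\overline\psi$ on $\T$. Hence $\Theta$ is
a finite Blaschke product for small $\tau$, and $\Theta\to\Theta_0$
uniformly.

Write $\theta_k=\Theta(c_k)$. For $k\le n$ we have
$\theta_k=-(1+\tau+O(\tau^2))\eps_k$. For $k>n$ the numbers $|\theta_k|$
stay bounded away from zero, whereas $\eps_k\le\tau^2$. Thus
$|\theta_k|\ge\eps_k$ for all $k\in J$ once $\tau$ is small. The functions
\[
 w_k=-\frac{\eps_k}{\theta_k}\,
 \frac{\Theta-\theta_k}{(1-\overline{\theta_k}\Theta)\,b_k}
\]
then lie in the unit ball of $H^\infty$, and $w_j\to\Theta_0/b_j$
uniformly for $j\le n$. Let $A=S_\Theta$. Since $\Theta(A)=0$, we have
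$b_k(A)w_k(A)=\eps_kI$. So $T_k=w_k(A)$ is a contraction for every $k$,
and $A$ is admissible.

\emph{The function.} Let
\[
 f=f_0+\sum_{j=1}^n\bigl(f_j(\eps_j/b_j)-f_j(0)\bigr)\in\Rat(X).
\]
On $\overline\D$ we have $|f_j(\zeta)-f_j(0)|\le2|\zeta|$ and
$|f_0-f_j(0)|\le2|b_j|$. By \eqref{eq:tails}, $|f|\le1+10\tau^2$ on
$\Gamma_0,\dots,\Gamma_n$, and hence on $X$ by the maximum principle. On
the other hand, $f(A)=h_\tau(A)$, where
\[
 h_\tau=f_0+\sum_{j=1}^n\bigl(f_j(w_j)-f_j(0)\bigr)\longrightarrow h
 \quad\text{uniformly}.
\]
By \eqref{eq:sarason}, $\|f(A)\|\to\dist(h,\Theta_0H^\infty)$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
For every finite or infinite sequence of centres,
\[
 \liminf_{\tau\to0}K(X)\ge1+g .
\]
\end{theorem}

\begin{proof}
Let $g_n$ be the Carleson constant of $c_1,\dots,c_n$, attained at a unit
vector $x\in H^2$. Choose unimodular numbers $\alpha_j$ with
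$\alpha_jx(c_j)^2\ge0$, and put
\begin{equation}\label{eq:phi}
 \varphi=\sum_{j=1}^n\alpha_jB_j,\qquad\lambda=\dist(\varphi,BH^\infty).
\end{equation}
The functional $q\mapsto\frac1{2\pi i}\int_\T qx^2B^{-1}\,dz$ on
$H^\infty$ has norm at most one and vanishes on $BH^\infty$. Its value at
$\varphi$ is $\sum_j\alpha_j(1-|c_j|^2)x(c_j)^2=g_n$. Hence
$\lambda\ge g_n$. The distance $\lambda$ is attained, so Pick's theorem
gives a finite Blaschke product $u$ with
\begin{equation}\label{eq:u}
 \varphi-\lambda u\in BH^\infty,\qquad\text{and thus}\qquad
 \dist(u,BH^\infty)=1 .
\end{equation}
Apply Lemma~\ref{lem:model} with $\Theta_1=B$, $f_0=uB$ and
$f_j(\zeta)=\alpha_j\zeta$. Its hypothesis holds because
$|B(c_k)|\ge\prod_{j\le n}(\delta_j/2)$ for $k>n$. Here
$h=B(u+\varphi)$, so
\[
 \liminf_{\tau\to0}K(X)\ge\dist(u+\varphi,BH^\inf{}ty)=1+\lambda\ge1+g_n .
\]
The result follows, since $g=\sup_ng_n$.
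\end{proof}

%%=====================================================================
\section{The limiting constant}
\label{sec:limit}
%%=====================================================================

\subsection{The exact value and examples}

\begin{theorem}[The spectral constant for small holes]\label{thm:limit}
Let $(c_j)_{j\in J}$ be a finite or infinite sequence in $\D$ with all
$\delta_j>0$ and with Carleson constant $g$. Then
\[
 1+g\le\liminf_{\tau\to0}K(X)\le\limsup_{\tau\to0}\Kcb(X)
 \le g+\max\bigl\{1,\sqrt{g^2-1}\bigr\}\le2g .
\]
In particular, $K(X)$ and $\Kcb(X)$ stay bounded as $\tau\to0$ if and only
if $g<\infty$. If $g\le\sqrt2$, then
\begin{equation}\label{eq:exact}
 \lim_{\tau\to0}K(X)=\lim_{\tau\to0}\Kcb(X)=1+g .
\end{equation}
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. If $g<\infty$, apply
Theorem~\ref{thm:upper} with any $\gamma>g$. Let $\tau\to0$, and then let
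$\gamma$ decrease to $g$.
\end{proof}

\begin{example}[Holes at the vertices of a regular polygon]\label{ex:polygon}
Let $n\ge2$ and $c_j=te^{2\pi ij/n}$ with $0<t<1$. The matrix $G$ is
circulant, with eigenvalues $n(1-t^2)t^{2p}/(1-t^{2n})$ for $0\le p<n$.
Thus
\[
 g=\frac{n}{1+t^2+\dots+t^{2n-2}},
\]
which decreases from $n$ to $1$. By \eqref{eq:exact}, every number in
$(2,1+\sqrt2\,]$ is a limit of $K(X)$, and of $\Kcb(X)$, along sets with
exactly $n$ holes. For instance, two holes shrinking to $\pm t$ give the
limit
\[
 \frac{3+t^2}{1+t^2}\qquad(\sqrt2-1\le t^2<1).
\]
At the other end, $1+g\to n+1$ as $t\to0$. So the gap in
Theorem~\ref{thm:strict} cannot be uniform over all configurations.
\end{example}

\begin{example}[Infinitely many holes]
Let $c_j=\tanh(js)$ for $j\ge1$, where $s>0$. Then $G$ is the Toeplitz
matrix with the positive entries $1/\cosh((j-k)s)$, so
\[
 g=\sum_{p\in\mathbb Z}\frac1{\cosh(ps)}\longrightarrow1\qquad(s\to\infty).
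\]
Formula \eqref{eq:exact} applies for large $s$. Hence for every $\eta>0$
there is an infinitely connected set $X$ of the form \eqref{eq:X} that is
completely $(2+\eta)$-spectral for all admissible operators.
\end{example}

\subsection{The formula fails for large Carleson constants}

\begin{proposition}\label{prop:failure}
If $J$ is finite and $g>2$, then $\liminf_{\tau\to0}K(X)>1+g$.
\end{proposition}

\begin{proof}
Let $J=\{1,\dots,n\}$, and let $\varphi$, $\lambda$ and $u$ be as in
\eqref{eq:phi} and \eqref{eq:u}. Then $\lambda\ge g>2$ and
$\lambda u(c_j)=\alpha_jB_j(c_j)\ne0$. For small $t>0$, Pick's theorem
gives a finite Blaschke product $\Theta_1$ such that $w=u\Theta_1$ takes
the value $t$ at every $c_j$. Put
\[
 \Theta_0=B\Theta_1,\qquad A_0=S_{\Theta_0},\qquad
 \Pi=t^{-1}w(A_0),\qquad Y_j=\alpha_j(\Theta_0/b_j)(A_0).
\]
Since $\Theta_0$ divides $w(w-t)$, the operator $\Pi$ is idempotent. By
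\eqref{eq:sarason} and \eqref{eq:u},
\[
 \|\Pi\|=1/t,\qquad\sum_jY_j=(\Theta_1\varphi)(A_0)=\lambda t\,\Pi .
\]
Also $q(A_0)Y_j=q(c_j)Y_j$ for every $q\in H^\infty$, so
$Y_j^2=\lambda tY_j$.

Let $s=\tanh\frac12\bigl(\artanh(\lambda t)+\artanh t\bigr)$, and let
$\phi$ be the automorphism of $\D$ with $\phi(-t)=-s$ and
$\phi(\lambda t)=s$. Apply Lemma~\ref{lem:model} with
\[
 f_0=\phi\Bigl(\frac{w-t}{1-tw}\Bigr),\qquad f_j(\zeta)=\phi(\alpha_j\zeta).
\]
The function $h$ of that lemma satisfies
\[
 h(A_0)=-s(I-\Pi)+\phi(0)\Pi+\frac{s-\phi(0)}{\lambda t}\sum_jY_j
 =s(2\Pi-I).
\]
An idempotent matrix is unitarily equivalent to a direct sum of blocks
$0$, $1$ and $\begin{psmallmatrix}1&r\\0&0\end{psmallmatrix}$, which gives
$\|2\Pi-I\|=\|\Pi\|+\sqrt{\|\Pi\|^2-1}$. Therefore
\[
 \liminf_{\tau\to0}K(X)\ge s\,\frac{1+\sqrt{1-t^2}}{t}
 =(1+\lambda)\Bigl(1+\frac{\lambda(\lambda-2)}4\,t^2+O(t^4)\Bigr),
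\]
and the right-hand side exceeds $1+g$ for small $t$.
\end{proof}

\begin{remark}[What remains open]
For $g>\sqrt2$, Theorem~\ref{thm:limit} determines the limiting behaviour
of the constants only to within a factor of $2$. By that theorem,
Proposition~\ref{prop:failure} and Example~\ref{ex:polygon}, the supremum
of the numbers $g_0$ such that \eqref{eq:exact} holds whenever $g\le g_0$
lies in $[\sqrt2,2]$. We do not know its value.
\end{remark}

%%=====================================================================
\end{document}
```

Typographical correction: in the last display of the proof of Theorem 4.2, `BH^\inf{}ty` should read `BH^\infty`.
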